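\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cprob}[3]{
\begin{center}\fbox{\parbox{0.93\textwidth}{#1\smallskip\\
\begin{tabular}{rp{0.74\textwidth}}
\textit{Input:} & #2\\ \textit{Question:} & #3
\end{tabular}}}\end{center}}

\title{Pattern Matching of Intermediate Complexity\\ in Finitely Based Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

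\begin{document}
\maketitle

\begin{abstract}
Albert, Lackner, Lackner and Vatter asked for a dichotomy theorem separating the permutation classes on which \textsc{Permutation Pattern Matching} is solvable in polynomial time from those on which it is hard. We show that no \textsf{P} versus \textsf{NP}-complete dichotomy exists, even for finitely based classes, unless \textsc{3-SAT} with $\ell$ variables can be solved in time $2^{O(\sqrt{\ell})}$. We give a finitely based class on which pattern matching is polynomial-time equivalent to binary constraint satisfaction on graphs of logarithmic tree-width. When only the pattern is restricted, the class $\Av(2341,32541)$ already has this property.
\end{abstract}

\section{Introduction}

We identify a permutation $\pi$ with its set of points $(i,\pi(i))$, and write $x(p)$ and $y(p)$ for the coordinates of a point $p$. Only relative positions matter, so any finite set of points with no repeated horizontal or vertical coordinate is regarded as a permutation. In particular, every subset of $\pi$ is one. An \emph{embedding} of $\pi$ into $\tau$ is a map that preserves both the left-to-right order and the bottom-to-top order. We say that $\tau$ \emph{contains} $\pi$ if there is such a map, and that $\tau$ \emph{avoids} $\pi$ otherwise.

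Deciding whether a text $\tau$ of size $n$ contains a pattern $\pi$ of size $k\le n$ is the \textsc{Permutation Pattern Matching} (PPM) problem. It is \textsf{NP}-complete by a theorem of Bose, Buss and Lubiw~\cite{BBL}, and fixed-parameter tractable in $k$ by a theorem of Guillemot and Marx~\cite{GM}.

A \emph{permutation class} is a set of permutations closed under taking subsets. It is \emph{finitely based} if it equals $\Av(B)$, the set of permutations avoiding every member of $B$, for some finite $B$. Membership in such a class can be tested in polynomial time. Each class $\C$ gives rise to two problems.

\cprob{$\C$-PPM}{A pattern $\pi\in\C$ and a text $\tau\in\C$.}{Is $\pi$ contained in $\tau$?}

\cprob{$\C$-\textsc{pattern PPM}}{A pattern $\pi\in\C$ and an arbitrary text $\tau$.}{Is $\pi$ contained in $\tau$?}

Albert, Lackner, Lackner and Vatter~\cite{ALLV} solved $\C$-PPM in time $O(kn)$ for the $321$-avoiding and the skew-merged permutations. They closed by asking whether $\C$-PPM is tractable for every proper class or, failing that, for a dichotomy theorem. They raised the same question for $\C$-\textsc{pattern PPM}.

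Later work has supported a dichotomy. Jel\'inek and Kyn\v{c}l~\cite{JK} proved that $\Av(4321)$-PPM is \textsf{NP}-complete, and that $\Av(\beta)$-\textsc{pattern PPM} is in \textsf{P} or \textsf{NP}-complete for every single permutation $\beta$. Jel\'inek, Opler and Pek\'arek obtained such a dichotomy for patterns from monotone grid classes~\cite{JOP20}. They also showed that $\C$-PPM is in \textsf{P} for every monotone-griddable class, and \textsf{NP}-complete for $\C=\Av(\beta)$ whenever $\beta$ has size at least four and lies outside five symmetry types~\cite{JOP21}.

We show that the dichotomy fails in both of its forms, by determining the exact complexity of three problems that lie in between. The benchmark is the following problem, a relative of those studied in~\cite{Allender,PY}.

\cprob{\textsc{Log-Width CSP}}{Variables over an explicitly listed domain, constraints listing the allowed values for pairs of distinct variables, and a tree decomposition of the constraint graph whose bags have size at most $\log_2 m$. Here $m$ is the length of the input, which may be padded.}{Can all the constraints be satisfied?}

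Padding shows that any bound $O(\log m)$ on the bags gives the same problem. Throughout, \emph{equivalent} refers to polynomial-time many-one reductions in both directions.

\begin{theorem}\label{thm-main}
There is a finitely based permutation class $\cT$ such that $\cT$-PPM and $\cT$-\textsc{pattern PPM} are both equivalent to \textsc{Log-Width CSP}.
\end{theorem}

If the text is unrestricted, two short forbidden patterns suffice. We write $\cS=\Av(2341,32541)$.

\begin{theorem}\label{thm-two}
The problem $\cS$-\textsc{pattern PPM} is equivalent to \textsc{Log-Width CSP}.
\end{theorem}

These equivalences are unconditional. For their consequences, recall the \emph{Satisfiability Hypothesis} of Stearns and Hunt~\cite{SH}. An equivalent form of it says that for no $\varepsilon>0$ can \textsc{3-SAT} with $\ell$ variables be solved in time $2^{O(\ell^{1-\varepsilon})}$. It is unaffected by the recent refutations of the Exponential Time Hypothesis. See~\cite{MIT} for both facts.

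\begin{corollary}\label{cor-main}
The three problems in Theorems~\ref{thm-main} and~\ref{thm-two} can be solved in time $n^{O(\log k)}$. Moreover:
\begin{enumerate}[(a),noitemsep]
\item none of them is \textsf{NP}-hard, unless all of \textsf{NP} can be solved in quasi-polynomial time;
\item none of them is in \textsf{P}, unless $\mathsf{FPT}=\mathsf{W}[1]$ and \textsc{3-SAT} can be solved in time $2^{O(\sqrt{\ell})}$;
\item under the Satisfiability Hypothesis, none of them can be solved in time $2^{O((\log n)^{2-\varepsilon})}$ for any $\varepsilon>0$.
\end{enumerate}
\end{corollary}

Thus the single assumption that \textsc{3-SAT} has no $2^{O(\sqrt{\ell})}$-time algorithm makes all three problems \textsf{NP}-intermediate. In contrast with Ladner's construction~\cite{Ladner}, no diagonalisation is involved.

The upper bound comes from tree-width. The \emph{incidence graph} $G_\pi$ is the multigraph on the points of $\pi$ formed by two paths. The \emph{horizontal} path visits the points from left to right, and the \emph{vertical} path from bottom to top. The \emph{tree-width} of $\pi$ is that of $G_\pi$. Ahal and Rabinovich~\cite{AR} showed that PPM is tractable for patterns of bounded tree-width. Jel\'inek and Kyn\v{c}l~\cite[Problem~5.1]{JK} asked whether $\C$-\textsc{pattern PPM} is \textsf{NP}-hard for every class of unbounded tree-width; see also~\cite{JO}. We prove that tree-width grows logarithmically in both $\cS$ and $\cT$. So the answer is negative unless \textsf{NP} has quasi-polynomial algorithms.

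The closest earlier results concern graphs. Hickingbotham, Illingworth, Mohar and Wood~\cite{HIMW} found circle graphs with large tree-width and no large complete bipartite subgraph. An, Oh and Xue~\cite{AOX} proved that the tree-width of such graphs, and more generally of such outerstring graphs, is at most logarithmic. Our Lemma~\ref{lem-sparse} is a counterpart of their theorem for incidence graphs. It suffices for the upper bound on $\cS$, but the texts in our reduction have arbitrarily large complete bipartite crossing structures. The class $\cT$ is designed to admit these texts while keeping the tree-width logarithmic.

We define $\cT$ in Section~\ref{sec-class} and bound its tree-width in Section~\ref{sec-width}. Sections~\ref{sec-diagrams} and~\ref{sec-ruler} give the reduction from \textsc{Log-Width CSP}.

For $S\subseteq\pi$, let $d_\pi(S)$, or just $d(S)$, be the number of edges of $G_\pi$ that \emph{leave} $S$, meaning that they have exactly one end in $S$. A \emph{run} of $S$ is a maximal subpath of the horizontal or the vertical path that lies in $S$. We shall need three simple facts about these notions.

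\begin{lemma}\label{lem-cuts}
Let $\pi'$, $P$ and $S$ be subsets of $\pi$.
\begin{enumerate}[(a),noitemsep]
\item Every edge of $G_\pi$ with both ends in $\pi'$ is an edge of $G_{\pi'}$, and $d_{\pi'}(S\cap\pi')\le d_\pi(S)$.
\item If $S$ has $r$ runs in total, then $2r-4\le d(S)\le 2r$.
\item $d(P\setminus S)+d(S\setminus P)\le d(P)+d(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Record membership in $S$ along each of the two paths as a binary word. Then $d(S)$ counts the changes of letter in the two words, and the runs are the maximal blocks of ones. Deleting letters cannot increase the number of changes. This gives (a) and (b).

For (c), put $g=1_P-1_S$. An edge $pq$ contributes $|g(p)-g(q)|$ to the left side, and at least this much to the right side.
\end{proof}

\section{Crossings and the Class $\cT$}\label{sec-class}

For points $p,q$ of a permutation, write $p\to q$ if they play the roles of $2$ and $3$ in a copy of $231$. That is, $p$ lies below and to the left of $q$, and some \emph{witness} lies to the right of $q$ and below $p$.

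A \emph{$t$-crossing} is a pair $(A,B)$ of sets of $t$ points each, such that $p\to q$ for all $p\in A$ and $q\in B$. A witness for the lowest point of $A$ and the rightmost point of $B$ serves for all these pairs at once. A $2$-crossing together with such a witness contains $2341$ if $A$ or $B$ is increasing, and is a copy of $32541$ otherwise. Hence the members of $\cS$ have no $2$-crossing.

For a non-empty set $A\subseteq\pi$, let $A^+$ consist of all $p\in\pi$ such that
\[
\min_{q\in A}x(q)\le x(p)\le\max_{q\in A}x(q)
\qquad\text{or}\qquad
\min_{q\in A}y(q)\le y(p)\le\max_{q\in A}y(q).
\]
These are the points in the vertical and horizontal strips through the bounding box of $A$. We call $A$ \emph{isolated} if $d(A^+)\le 8$.

From now on we fix
\[
s=10^3\qquad\text{and}\qquad t=10^4 .
\]
The class $\cT$ consists of the permutations in which, for every $t$-crossing $(A,B)$, at least one of $A$ and $B$ has an isolated subset of size $s$.

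\begin{proposition}\label{prop-basis}
The set $\cT$ is a finitely based permutation class, and $\cS\subseteq\cT$.
\end{proposition}

\begin{proof}
Let $\pi'\subseteq\pi\in\cT$. A $t$-crossing of $\pi'$ is also one of $\pi$. By Lemma~\ref{lem-cuts}(a), a subset of $\pi'$ that is isolated in $\pi$ is isolated in $\pi'$. So $\pi'\in\cT$.

Now let $\pi\notin\cT$, and let $(A,B)$ be a $t$-crossing that violates the definition. Keep $A$, $B$ and a common witness. For each subset $A_0$ of size $s$ of $A$ or of $B$, keep also the ends of nine edges leaving $A_0^+$. These edges survive by Lemma~\ref{lem-cuts}(a), so the points kept form a permutation outside $\cT$. Its size is at most $2t+1+36\binom{t}{s}$. Hence $\cT$ is defined by forbidding permutations of at most this size.

Finally, the members of $\cS$ satisfy the definition vacuously.
\end{proof}

The word ``crossing'' is explained by the next lemma. The connection between $231$ and crossing chords goes back to the work of Even and Itai~\cite{EI} on sorting with parallel stacks.

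\begin{lemma}\label{lem-chords}
For every permutation $\pi$, symbols $p^x$ and $p^y$ $(p\in\pi)$ can be placed at distinct locations on a line so that:
\begin{enumerate}[(a),noitemsep]
\item the symbols $p^x$ appear in the left-to-right order of $\pi$, and the symbols $p^y$ in its bottom-to-top order;
\item $p^x<p^y$ for every $p$;
\item $p\to q$ if and only if $p^x<q^x<p^y<q^y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ have size $n$ and coordinates $1,\dots,n$. Put $\mu(p)=\max\{x(r): y(r)\le y(p)\}$. Place $p^x$ at $x(p)$ and $p^y$ at $\mu(p)+y(p)/(n+1)$. Since $\mu(p)$ is weakly increasing in $y(p)$ and is at least $x(p)$, we have (a) and (b).

Moreover, $q^x<p^y$ if and only if some point $r$ has $x(r)\ge x(q)$ and $y(r)\le y(p)$. When $p$ is below and to the left of $q$, such a point differs from both, and so is a witness. This gives (c).
\end{proof}

\begin{example}
For $\pi=2413$, with points named by their values, the line reads
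\[
2^x\;\;4^x\;\;1^x\;\;1^y\;\;2^y\;\;3^x\;\;3^y\;\;4^y .
\]
Join the two symbols of each point by a chord. Only the chords of $2$ and $4$ cross, and this reflects the unique copy $241$ of $231$.
\end{example}

\section{The Tree-Width of $\cT$}\label{sec-width}

The aim of this section is the following bound.

\begin{theorem}\label{thm-width}
Every permutation of size $n\ge2$ in $\cT$ has tree-width $O(\log n)$.
\end{theorem}

We first find small balanced cuts in permutations that have no $t$-crossing. We then show that the $t$-crossings of a member of $\cT$ can be removed at the cost of a constant factor.

\begin{lemma}\label{lem-sparse}
Let $\pi$ have size $n$ and no $t$-crossing, and let $X$ be a set of $4a+1$ of its points, where $a\ge1$. Then there is a set $S\subseteq\pi$ with
\[
|X\cap S|\ge a,\qquad |X\setminus S|\ge a,\qquad d(S)\le 8t\lceil\log_2 2n\rceil+8 .
\]
\end{lemma}

\begin{proof}
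Close the line of Lemma~\ref{lem-chords} into a circle, and join $p^x$ to $p^y$ by a chord for each $p$. We begin with an observation.
\begin{quote}
$(\ast)$\quad There are no two families of $2t$ chords such that every chord of one crosses every chord of the other.
\end{quote}
Indeed, given two such families, read the line from the left until $t$ symbols $p^x$ of one family have appeared. Let $A$ be the corresponding points. The other family has $t$ points whose symbols $q^x$ are still to come, and these form a set $B$. By Lemma~\ref{lem-chords}(c), $(A,B)$ is a $t$-crossing.

The symbols divide the circle into $2n$ \emph{gaps}. A gap has weight $1$ if it comes directly after a symbol $p^x$ with $p\in X$, and weight $0$ otherwise. Each chord splits the gaps into two intervals. The lighter of them has weight at most $2a$, and we call it the \emph{shadow} of the chord. Two shadows cannot cover the circle. Therefore, if two shadows meet and neither contains the other, their chords cross.

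Put $w=2t\lceil\log_2 2n\rceil+1$, and call a gap \emph{shallow} if it lies in at most $w$ shadows. We claim that every interval $I$ of weight greater than $2a$ contains a shallow gap.

We find it by binary search. For an interval $J$, let $c(J)$ be the number of chords whose shadows contain $J$. Then $c(I)=0$. If $J$ has at least three gaps, write it as a union of two halves $J_1$ and $J_2$ that share a middle gap. Take a shadow that contains $J_1$ but not $J$, and a shadow that contains $J_2$ but not $J$. They meet, and neither contains the other, so their chords cross. By $(\ast)$, there are fewer than $2t$ shadows of one of the two kinds. Hence
\[
c(J_i)\le c(J)+2t\qquad\text{for some } i\in\{1,2\}.
\]
Starting from $I$, after at most $\lceil\log_2 2n\rceil$ halvings we reach an interval $J$ of at most two gaps with $c(J)\le w-1$. Two consecutive gaps are separated by just one chord. So the gaps of $J$ are shallow, which proves the claim.

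Applying the claim to an interval consisting of all the gaps gives a shallow gap $u$. Walk around the circle from $u$, counting the symbols $p^x$ with $p\in X$ as they are passed. The gaps at which the count lies between $a$ and $3a+1$, inclusive, form an interval of weight $2a+2$. So one of them, $v$, is shallow.

Let $S$ be the set of points $p$ for which $p^x$ is passed between $u$ and $v$. Define $S'$ in the same way using $p^y$. Both $S$ and its complement contain at least $a$ points of $X$. By Lemma~\ref{lem-chords}(a), at most two horizontal edges leave $S$ and at most two vertical edges leave $S'$.

A point belongs to exactly one of $S$ and $S'$ only if its chord separates $u$ from $v$. Its shadow then contains $u$ or $v$, so there are at most $2w$ such points. Each is on at most two vertical edges. Therefore $d(S)\le 4+4w$, as required.
\end{proof}

We use a standard certificate for large tree-width, due to Reed~\cite{Reed}; see also~\cite{HW}. A graph of tree-width $w$ has a set $X$ of at least $w$ vertices such that any two subsets of $X$ of the same size $j$ are joined by $j$ vertex-disjoint paths. Fix a permutation $\pi$ and such a set $X$ for $G_\pi$. Then
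\begin{equation}\label{eq-linked}
d(S)\ge\min\{|X\cap S|,\,|X\setminus S|\}\qquad\text{for all } S\subseteq\pi .
\end{equation}
Call $S$ \emph{small} if $d(S)\le8$ and $|X\cap S|\le8$. By~\eqref{eq-linked}, whenever $d(S)\le8$, either $S$ or its complement is small.

Given a partition of $\pi$, call an edge \emph{external} if its ends lie in different parts. Minimising the number of external edges, as we do next, is a device familiar from work on routing, for example~\cite{Chuzhoy}.

\begin{lemma}\label{lem-partition}
There is a partition of $\pi$ into small sets, each connected in $G_\pi$, such that every small set meets at most $72$ parts.
\end{lemma}

\begin{proof}
Singletons are small, so partitions into small sets exist. Choose one with as few external edges as possible. Splitting a part into its connected components gives small sets and creates no external edge. We may therefore assume that the parts are connected.

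Let $S$ be small. Start with $S_0=S$ and, as long as some part $P$ has $d(S_0\setminus P)<d(S_0)$, replace $S_0$ by $S_0\setminus P$. If $j$ replacements are made, then at the end $d(S_0)\le 8-j$. In particular $j\le 8$ and $S_0$ is small. As no further replacement is possible, Lemma~\ref{lem-cuts}(c) gives $d(P\setminus S_0)\le d(P)$ for every part $P$.

Thus $S_0$ and the sets $P\setminus S_0$, with empty sets discarded, form another partition into small sets. In passing to it, the external edges inside $S_0$ cease to be external, and at most $d(S_0)$ edges become external. By minimality, the original partition has at most $8-j$ external edges inside $S_0$. Any other external edge inside $S$ leaves one of the $j$ parts that were removed. Hence $S$ contains both ends of at most $(8-j)+8j\le64$ external edges.

Since $G_\pi$ is connected and $d(S)\le8$, the subgraph induced by $S$ has at most $8$ components. After its external edges are deleted it has at most $72$ components, and each of them lies within one part.
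\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-width}]
Let $\pi\in\cT$, and take $X$ and the partition as above. We shall show that $|X|=O(\log n)$.

We retain a few points of each part $P$. First, retain the ends in $P$ of external edges, of which there are at most $8$. Next, form the multigraph whose vertices are the runs of $P$, in which each point of $P$ is an edge joining its horizontal run to its vertical run. This multigraph is connected because $P$ is. It has at most $6$ vertices by Lemma~\ref{lem-cuts}(b). Retain the at most $5$ points of one of its spanning trees. Let $\pi'$ be the permutation formed by all the retained points.

The retained points of any one run form a path in $G_{\pi'}$, and the spanning tree joins these paths together. So $P\cap\pi'$ is non-empty and connected in $G_{\pi'}$. Also, every external edge is an edge of $G_{\pi'}$. By Lemma~\ref{lem-partition}, a small set contains at most $72\cdot13=936<s$ points of $\pi'$.

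We claim that $\pi'$ has no $t$-crossing. If $(A,B)$ were one, it would also be a $t$-crossing of $\pi$. One of its two sides would then have a subset $A_0$ of size $s$ that is isolated in $\pi$. Since $A$ lies entirely below and to the left of $B$, the set $A_0^+$ misses the other side. So $A_0^+$ and its complement each contain at least $s$ points of $\pi'$. But $d_\pi(A_0^+)\le 8$, so one of these two sets is small, a contradiction.

Choose a retained point $r_P$ in each part $P$, and let $X'$ consist of those $r_P$ for which $P$ meets $X$. Then $|X'|\ge|X|/8$. Put $a=\lfloor(|X'|-1)/4\rfloor$. We may assume that $a\ge1$, since otherwise $|X|\le32$. Apply Lemma~\ref{lem-sparse} to $\pi'$ and $4a+1$ points of $X'$. It gives a set $S'\subseteq\pi'$ with at least $a$ points of $X'$ on each side and with
\[
\delta:=d_{\pi'}(S')=O(\log n).
\]
Let $S$ be the union of the parts $P$ with $r_P\in S'$. Then $S$ and its complement each contain at least $a$ points of $X$.

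Say that a part is \emph{split} if it has retained points both inside and outside $S'$. By connectivity, a split part contains both ends of an edge of $G_{\pi'}$ leaving $S'$. So at most $\delta$ parts are split. An edge of $G_\pi$ leaving $S$ is external. Either it has an end in a split part, or it is an edge of $G_{\pi'}$ leaving $S'$. Hence $d_\pi(S)\le 8\delta+\delta$. Now~\eqref{eq-linked} gives $a\le9\delta$, and so $|X|=O(\log n)$.
\end{proof}

\begin{corollary}\label{cor-upper}
The problem $\cT$-\textsc{pattern PPM} reduces in polynomial time to \textsc{Log-Width CSP}, and can be solved in time $n^{O(\log k)}$.
\end{corollary}

\begin{proof}
As in~\cite{AR,BKM}, take one variable for each point of $\pi$, ranging over the points of $\tau$. For each horizontal edge of $G_\pi$, require the images of its ends to be in the correct left-to-right order. For each vertical edge, require the correct bottom-to-top order. By transitivity, the solutions are exactly the embeddings.

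For a graph with $k$ vertices and tree-width $w$, a tree decomposition of width $O(w)$ can be found in time $2^{O(w)}k^{O(1)}$~\cite{RS}. By Theorem~\ref{thm-width}, this is polynomial here, and the bags have size $O(\log k)$. Dynamic programming over the decomposition takes time $n^{O(\log k)}$.
\end{proof}

\section{Encoding Constraints by Diagrams}\label{sec-diagrams}

We now turn to hardness. In this section we encode constraint systems of a special shape, and in the next we show that this shape is general enough.

Let the domain be $D=\{0,\dots,N-1\}$, where $N\ge2$. A relation $R\subseteq D\times D$ is \emph{narrow} if it is the equality relation, or is contained in $D\times\{0,1\}$, or is contained in $\{0,1\}\times D$.

Given an integer $b\ge1$, the \emph{rank} of a positive integer $u$ is the largest $j\le b+1$ such that $2^j$ divides $u$. A \emph{ruler instance} with parameter $b$ has variables $1,\dots,L$, which we call \emph{positions}. Its constraints are narrow relations $R_e$, one for each edge $e$ of a simple graph $\Gamma$ on the positions. Each edge must be of one of three kinds:
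\begin{itemize}[noitemsep]
\item a \emph{link}, which joins $u$ to $u+1$;
\item a \emph{track}, which joins a position $u$ of rank $j\le b$ to $u+2^{j+1}$, the next position of rank $j$;
\item a \emph{bridge}, which joins two positions of rank $b+1$.
\end{itemize}
The bridges must form a matching, with no two bridges $\{u,v\}$ and $\{u',v'\}$ satisfying $u<u'<v<v'$. The \emph{rank} of a track or bridge is the common rank of its ends.

Observe that, apart from links, each position has at most one edge going left and at most one going right. Figure~\ref{fig-ruler} shows some tracks. Dyadic layouts of this kind also underlie graphs of logarithmic tree-width such as those in~\cite{Bonamy}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.38]
\foreach \u in {1,...,31} {\fill (\u,0) circle (3.5pt);}
\foreach \u in {2,6,...,26} {\draw (\u,0) arc (180:0:2 and 1);}
\foreach \u in {4,12,20} {\draw[thick] (\u,0) arc (180:0:4 and 2);}
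\draw[very thick] (8,0) arc (180:0:8 and 4);
\foreach \u in {2,4,8,12,16,20,24,28} {\node[below] at (\u,-0.1) {\small $\u$};}
\end{tikzpicture}
\end{center}
\caption{Tracks of ranks $1$, $2$ and $3$. Among the positions strictly inside a track of rank $j$, only the midpoint has rank $j$ or more.}
\label{fig-ruler}
\end{figure}

We describe permutations by \emph{diagrams}. A diagram is a sequence of symbols, each of which is a \emph{marker}, an \emph{anchor}, or one of the two ends of an \emph{arc}. Number the symbols consecutively. For a given integer $H$, the permutation of the diagram has the following points:
\begin{itemize}[noitemsep]
\item the point $(z,z)$ for a marker at $z$;
\item the point $(z,z')$ for an arc with ends $z<z'$;
\item a decreasing sequence of $H$ points in the open unit square centred at $(z,z)$, for an anchor at $z$.
\end{itemize}
We use the same words for these objects and for their points. Anchoring an embedding by long monotone sequences is a standard technique, used for example in~\cite{JK,JOPlong}.

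Given a ruler instance, we build a pattern diagram and a text diagram. Both have the form
\[
K_1\,K_2\;\Sigma_1\;K_3\,K_4\;\Sigma_2\;\cdots\;\Sigma_L\;K_{2L+1}\,K_{2L+2},
\]
where the $K_i$ are anchors and the \emph{segment} $\Sigma_u$ represents the position $u$.

Add to $\Gamma$ a \emph{loop} at every position, carrying the equality relation. We continue to reserve the word ``edge'' for the original edges. Each segment $\Sigma_u$ has a sequence of \emph{ports}, in this order:
\begin{enumerate}[noitemsep]
\item one port for the loop at $u$;
\item one for each edge going left from $u$, by increasing length;
\item one for each edge going right from $u$, by decreasing length;
\item a second port for the loop at $u$.
\end{enumerate}
Every edge or loop $e$ thus has a left port and a right port. We write pairs in $R_e$ with the value at the left port first.

In the \emph{pattern} $\pi$, each port is a single symbol, and consecutive ports of a segment are separated by $N$ markers. The two ports of each edge or loop $e$ are the ends of an arc, \emph{the arc of $e$}.

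In the \emph{text} $\tau$, each port consists of $N$ \emph{slots}, numbered $0,\dots,N-1$ from left to right. Any two consecutive slots of a segment are separated by one marker, whether or not they belong to the same port. For each edge or loop $e$ and each $(i,j)\in R_e$, there is an arc from slot $i$ of the left port of $e$ to slot $j$ of its right port. These arcs form the \emph{bundle} of $e$. Ends that share a slot are ordered by the slot numbers of their other ends.

For both permutations, let $H$ be one more than the total number of markers and arcs in the text. Positions have degree at most four, so $H=O(LN)$, and both permutations have size $O(L^2N)$.

\begin{proposition}\label{prop-correct}
The text $\tau$ contains $\pi$ if and only if the ruler instance is satisfiable.
\end{proposition}

\begin{proof}
The key fact is that, within a segment of the text, there are exactly
\begin{equation}\label{eq-markers}
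N-i+j
\end{equation}
markers between slot $i$ of one port and slot $j$ of the next.

Given a solution, keep in each bundle the arc that corresponds to it. Keep all the anchors and, in each segment, the markers between the two ends of the chosen loop arc. By~\eqref{eq-markers}, what remains is the pattern diagram.

Conversely, let $f$ be an embedding of $\pi$ into $\tau$. The text has only $H-1$ points outside its anchors. So each anchor $K_i$ of $\pi$ has a point $\kappa_i$ that is mapped into an anchor of $\tau$. The points $\kappa_1,\dots,\kappa_{2L+2}$ form an increasing sequence, while each anchor is decreasing. Hence $f(\kappa_i)$ lies in $K_i$ for every $i$.

Let $p$ be a marker or arc of $\pi$ with $x(p)$ in $\Sigma_u$ and $y(p)$ in $\Sigma_v$. Then $f(p)$ lies horizontally between $f(\kappa_{2u})$ and $f(\kappa_{2u+1})$, and vertically between $f(\kappa_{2v})$ and $f(\kappa_{2v+1})$. If $f(p)$ were in an anchor $K_i$, we would have $i\in\{2u,2u+1\}\cap\{2v,2v+1\}$, and so $u=v$. But then $p$ and $\kappa_i$ would be an increasing pair mapped into a single anchor, which is impossible. So $f(p)$ is a marker or arc whose coordinates lie in $\Sigma_u$ and $\Sigma_v$ respectively. As $\Gamma$ has no parallel edges, the arc of each edge is mapped into the bundle of that edge.

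The points of $\tau$ with both coordinates in $\Sigma_u$ are the markers of $\Sigma_u$ and the arcs in the bundle of its loop. Each of these two sets is increasing, and a marker is never above and to the left of an arc. In $\pi$, the arc of the loop is above and to the left of every marker of $\Sigma_u$. It follows that this arc is mapped into its bundle, and that markers are mapped to markers.

The order between a marker and a left end is a horizontal comparison, and the order between a marker and a right end is a vertical comparison. Both are preserved by $f$. Let $i_0,i_1,\dots,i_r$ be the slots used by the images of the arcs at the successive ports of $\Sigma_u$. There are at least $N$ markers between any two consecutive ones, so~\eqref{eq-markers} gives
\[
i_0\le i_1\le\dots\le i_r .
\]
The loop gives $i_0=i_r$. Thus all the ports of $\Sigma_u$ use the same slot number, which we assign to $u$. The arc chosen from each bundle shows that the corresponding constraint is satisfied.
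\end{proof}

It remains to check that the two permutations lie in the right classes. We say that an arc $p$ \emph{interleaves into} an arc $q$ if $x(p)<x(q)<y(p)<y(q)$. Two arcs \emph{interleave} if this holds in one order or the other.

\begin{lemma}\label{lem-interleave}
In the permutation of a diagram, if $p\to q$ then $p$ and $q$ are arcs and $p$ interleaves into $q$.
\end{lemma}

\begin{proof}
Let $r$ be a witness. Any point below and to the right of a point of an anchor belongs to the same anchor. So if $p$ or $q$ lies in an anchor, then so does $r$. The remaining point lies horizontally or vertically between these two, and so is in that anchor too. This is impossible, as $p$ and $q$ form an increasing pair.

Thus $p$ and $q$ have integer coordinates. Let $z$ be the location of $r$ if it is a marker, of its left end if it is an arc, and of its anchor otherwise. In each case $x(q)<z<y(p)$. Hence $x(p)<x(q)<y(p)<y(q)$, and neither point is a marker.
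\end{proof}

For edges or loops $e$ and $e'$, write $e\prec e'$ if the arc of $e$ interleaves into the arc of $e'$ in the pattern.

\begin{lemma}\label{lem-bad}
Among the edges and loops there is no triple whose arcs interleave pairwise. Nor are there distinct $e_1,e_2,e_1',e_2'$ with $e_i\prec e_j'$ for all $i,j\in\{1,2\}$.
\end{lemma}

\begin{proof}
By the order of the ports, the arcs of two edges with a common end do not interleave. So for edges we have $\{u,v\}\prec\{u',v'\}$, where $u<v$ and $u'<v'$, only if $u<u'<v<v'$. The loop at $u$ interleaves only with the edges at $u$. Those going left precede it under $\prec$, and those going right follow it. A link interleaves only with two loops, one preceding it and one following it.

Suppose that a triple or quadruple as in the statement exists. Each of its members has two \emph{partners}. In a triple these are the other two members, and they interleave with each other. In a quadruple they are the two members of the opposite pair, and they both precede it or both follow it.

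A link cannot have two such partners, so no member is a link. The partners of a loop at $u$ would be two edges at $u$. They do not interleave and, as neither is a link, they go in opposite directions. So no member is a loop.

All members are therefore tracks or bridges. Let $e$ be one of least rank $j$. Bridges do not interleave with each other, so $e$ is a track. Each partner of $e$ has an end strictly inside $e$ of rank at least $j$, and this end must be the midpoint of $e$. The two partners thus share an end and go in opposite directions. They do not interleave, and one precedes $e$ while the other follows it. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop-membership}
We have $\pi\in\cS$ and $\tau\in\cT$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-interleave}, a copy of $2341$ in $\pi$ would give a triple as in Lemma~\ref{lem-bad}, and a copy of $32541$ would give a quadruple. So $\pi\in\cS$.

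Let $(A,B)$ be a $t$-crossing of $\tau$. By Lemma~\ref{lem-interleave}, it consists of arcs. The ports are disjoint and come in the same order in both diagrams. So if an arc in the bundle of $e$ interleaves into an arc in the bundle of $e'\ne e$, then $e\prec e'$.

If $A$ and $B$ each met at least four bundles, we could choose two for $A$ and two others for $B$, contradicting Lemma~\ref{lem-bad}. So one of them meets at most three bundles, and has at least $2s$ arcs in the bundle of some $e$. We shall find an isolated set $A_0$ consisting of $s$ of these arcs. By Lemma~\ref{lem-cuts}(b), it is enough that $A_0^+$ has at most four runs.

Suppose first that $R_e$ is equality. Let $A_0$ be any $s$ of the arcs, with least slot number $i$ and greatest slot number $j$. Then $A_0^+$ consists of the arcs of the bundle with slot numbers from $i$ to $j$, together with the markers between slots $i$ and $j$ in each of the two ports. The arcs and the markers of the left port form one horizontal run, and the markers of the right port form another. Likewise there are two vertical runs.

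Suppose next that $R_e\subseteq D\times\{0,1\}$. Let $A_0$ consist of $s$ of the arcs whose right ends share a slot. The ends in that slot are ordered as their left ends are. So every point in the horizontal strip through $A_0$ is also in the vertical strip, and $A_0^+$ is a single horizontal run. Its points are markers of the left port, arcs ending in slot $0$ of the right port, and arcs ending in slot $1$. Each of these three groups is consecutive in the vertical order. So there are at most four runs in total.

The case $R_e\subseteq\{0,1\}\times D$ is the same, with the two directions exchanged.
\end{proof}

\begin{example}
Take $N=2$ and two positions joined by a link $e$ with $R_e=\{(0,1)\}$. Write $\bullet$ for a marker, and use equal letters for the two ends of an arc. The segments are
\[
\begin{array}{lll}
\text{pattern:} & \Sigma_1=p\bullet\bullet\, e\bullet\bullet\, p, & \Sigma_2=q\bullet\bullet\, e\bullet\bullet\, q,\\[2pt]
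\text{text:} & \Sigma_1=p_0\bullet p_1\bullet e\bullet\bullet\, p_0\bullet p_1,\quad & \Sigma_2=q_0\bullet q_1\bullet\bullet\, e\bullet q_0\bullet q_1 .
\end{array}
\]
Only $p_0$ and $q_1$ enclose two markers on each side of an end of $e$. The embedding therefore assigns $0$ to the first position and $1$ to the second.
\end{example}

\section{From Tree Decompositions to Ruler Instances}\label{sec-ruler}

In the following construction, the tracks of ranks $1,\dots,b$ carry the variables of a bag. The tracks of rank $0$ compare two of them, and the bridges pass values from one bag to another.

\begin{proposition}\label{prop-ruler}
Suppose we are given a binary constraint system with a tree decomposition whose bags have size at most $b$, and that this input has length $m$. In time $2^{O(b)}m^{O(1)}$ we can construct a ruler instance with parameter $b$ that is satisfiable if and only if the given system is.
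\end{proposition}

\begin{proof}
We may assume that $N\ge2$ and that there is at least one constraint. A constraint $R$ on variables $\xi$ and $\eta$ is the conjunction of $N$ \emph{tests}, one for each $z\in D$:
\[
\xi=z\ \Longrightarrow\ \eta\in Q,\qquad\text{where } Q=\{z':(z,z')\in R\}.
\]
Assign each test to a node of the decomposition whose bag contains its two variables. Root the tree and order the children of every node. Give each node a list of \emph{tasks}, in this order:
\begin{enumerate}[noitemsep]
\item \emph{receive} each variable shared with the parent;
\item perform each test assigned to the node;
\item for each child, from last to first, \emph{send} each variable shared with that child, in the reverse of the order in which the child receives them.
\end{enumerate}
Concatenate these lists, taking the nodes in preorder. Each send is matched with a later receive. The orders have been chosen so that a receive always matches the most recent send that is still unmatched. Thus the matched pairs are nested like brackets.

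Put $M=2^{b+1}$. The $i$th task occupies the \emph{period} of positions $(i-1)M+1,\dots,iM$. Every period contains positions of all the ranks $1,\dots,b$, and its last position has rank $b+1$.

At each node, number the variables in the bag by distinct integers from $1,\dots,b$. In the periods belonging to that node, the positions of rank $j$ \emph{hold} the variable numbered $j$, if there is one. Join consecutive such positions by tracks carrying equality.

For even positions $u<v$ in one period, the \emph{route} from $u$ to $v$ is the path
\[
u,\ u+1,\ u+3,\ \dots,\ v-1,\ v .
\]
It consists of a link, some tracks of rank $0$ (possibly none), and another link. We add one route for each task.

For a send or a receive, the route joins a position holding the variable to the last position of the period, and all its edges carry equality. The last positions of the periods of matched tasks are joined by a bridge carrying equality.

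For a test $\xi=z\Rightarrow\eta\in Q$, the route joins a position holding $\xi$ to a position holding $\eta$. Its tracks carry equality. The link at $\xi$ requires its odd end to have a value in $\{0,1\}$, and to have value $1$ if $\xi=z$. The link at $\eta$ requires its odd end to have a value in $\{0,1\}$, and to have value $0$ if $\eta\notin Q$. These relations are narrow. The odd positions of the route can be given values satisfying them exactly when the test holds.

The result is a ruler instance, and it has the stated size. The nodes whose bags contain a given variable form a subtree. So all the positions holding that variable are connected by equalities, and a solution of the ruler instance yields an assignment that passes every test. Conversely, such an assignment extends to the routes, which have disjoint interiors, and to the bridges. The remaining positions are unconstrained.
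\end{proof}

\begin{example}
For $b=2$, the first period has ranks $0,1,0,2,0,1,0,3$. Positions $2$ and $6$ hold the first variable of a bag and are joined by a track. Position $4$ holds the second variable. A test on the two variables can use the route $2,3,4$. If instead the task is to send the first variable, it can use the route $2,3,5,7,8$, and a bridge then leaves from position $8$.
\end{example}

We can now assemble the results stated in the Introduction.

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-two}]
By Propositions~\ref{prop-ruler}, \ref{prop-correct} and~\ref{prop-membership}, a constraint system with bags of size at most $b$ can be transformed in time $2^{O(b)}m^{O(1)}$ into a pattern $\pi\in\cS$ and a text $\tau\in\cT$. The text contains the pattern exactly when the system is satisfiable. For $b\le\log_2m$ this takes polynomial time. Since $\cS\subseteq\cT$, it reduces \textsc{Log-Width CSP} to each of the three problems.

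In the other direction, all three are special cases of $\cT$-\textsc{pattern PPM}, so Corollary~\ref{cor-upper} applies. The class $\cT$ is finitely based by Proposition~\ref{prop-basis}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
The runtime, and hence (a), follow from Corollary~\ref{cor-upper}.

Finding a clique of size $b$ in a graph with $N$ vertices is a constraint system with $b$ variables, which fit in one bag. A polynomial-time algorithm for any of our problems would solve it in time $2^{O(b)}N^{O(1)}$. This would give $\mathsf{FPT}=\mathsf{W}[1]$.

Now take a \textsc{3-SAT} formula with $\ell\ge 2$ variables. Divide them into at most $\lceil\sqrt\ell\,\rceil$ blocks of size at most $\lceil\sqrt\ell\,\rceil$, and use a domain of size $2^{\lceil\sqrt\ell\,\rceil}$. Introduce one variable for each block, whose value encodes an assignment to that block. Introduce one variable for each clause, whose value is to select one of its literals. The constraint between a clause and a block requires that a literal is selected and that, if it belongs to the block, it is true.

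There is a tree decomposition in which each bag consists of all the block variables and one clause variable. Our reduction therefore runs in time $2^{O(\sqrt\ell)}$, and produces an instance with $\log n=O(\sqrt\ell)$. This proves (b). It also shows that a runtime of $2^{O((\log n)^{2-\varepsilon})}$, where we may assume $\varepsilon\le1$, would solve \textsc{3-SAT} in time $2^{O(\ell^{1-\varepsilon/2})}$. This proves (c).
\end{proof}

The same construction shows that Theorem~\ref{thm-width} is tight, even within $\cS$.

\begin{proposition}\label{prop-tight}
In each of $\cS$ and $\cT$, the largest tree-width of a permutation of size at most $n$ is $\Theta(\log n)$.
\end{proposition}

\begin{proof}
Apply the reduction with $N=2$ to $b$ variables in a single bag, with a constraint on every pair. The pattern $\pi\in\cS$ has size $2^{O(b)}$. Contracting the tracks that hold each variable, and shortening the routes to single edges, shows that $\Gamma$ has a complete minor on $b$ vertices.

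In turn, $\Gamma$ is a minor of $G_\pi$. Indeed, the points with horizontal coordinate in $\Sigma_u$ form a path for each $u$. The arc of an edge $\{u,v\}$ with $u<v$ lies on the path of $u$, and is vertically adjacent to a marker on the path of $v$. Hence $\pi$ has tree-width at least $b-1$. The upper bound is Theorem~\ref{thm-width}.
\end{proof}

\section{Concluding Remarks}

Any disproof of the dichotomy needs a complexity assumption, since the question disappears if $\mathsf{P}=\mathsf{NP}$. Ours is much weaker than the Satisfiability Hypothesis, but it is stronger than $\mathsf{P}\ne\mathsf{NP}$. We do not know whether $\mathsf{P}\ne\mathsf{NP}$ alone yields a finitely based class of intermediate complexity. A natural first step would be to find, for every $j$, a finitely based class whose tree-width grows like $(\log n)^j$.

Proposition~\ref{prop-tight} also bears on the structure of permutation classes. The long path property of Jel\'inek, Opler and Pek\'arek~\cite{JOPlong} forces tree-width $\Omega(\sqrt n)$, and they asked whether every class of unbounded tree-width has it. The class $\Av(2341,32541)$ is a counterexample with only two basis elements.

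The basis of $\cT$ is large, and we have not tried to optimise the constants $s$ and $t$. It would be interesting to find a class with a short basis for which $\C$-PPM is intermediate. In particular, the complexity of $\cS$-PPM remains open, because our texts need large bundles that cross each other completely.

Finally, our results leave room for a coarser classification of finitely based classes. One such classification would separate the \textsf{NP}-hard cases from those solvable in time $2^{n^{o(1)}}$. Theorems~\ref{thm-main} and~\ref{thm-two} show that, under our assumption, its easy side cannot be polynomial time.

\end{document}
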